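\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NNG}{\mathcal{PC}_{\geq 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Total curvature of planar graphs by counting]{Total curvature of planar graphs with nonnegative combinatorial curvature: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hua and Su that the total curvatures of infinite planar graphs with nonnegative combinatorial curvature are exactly $0,\frac1{12},\frac2{12},\dots,1$. Divisibility follows from counting incidences between vertices and faces, and a single construction gives all thirteen values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

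Combinatorial curvature measures the angle that is missing at a vertex of an embedded graph when all faces are made into regular polygons. The notion goes back to \cite{Neva70,Stone76,Gromov87}. For the effect of its sign on the shape of the graph, see e.g.\ \cite{Higuchi01,DM07,CC08,Chen09,HJL15}.

Consider a locally finite simple graph $(V,E)$ embedded in a connected surface $S$ without boundary, and let $F$ be its set of faces. The triple $G=(V,E,F)$ is called a \emph{semiplanar graph}. As in \cite{HS22}, all our semiplanar graphs are \emph{tessellations}:
\begin{enumerate}[(i)]
\item each face is a disk bounded by a finite cycle of the graph;
\item each edge lies on exactly two faces;
\item two distinct closed faces are disjoint, or meet in one vertex, or meet in one edge.
\end{enumerate}
All vertices and faces have degree at least three. The \emph{combinatorial curvature} of a vertex $x$ is
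\begin{equation}\label{def:comb}
\Phi(x)=1-\frac{\deg(x)}{2}+\sum_{\sigma\in F:\,x\in\overline\sigma}\frac1{\deg(\sigma)}.
\end{equation}
We write $\Phi(G)=\sum_{x\in V}\Phi(x)$ for the \emph{total curvature}, $T(G)$ for the set of vertices with $\Phi(x)\neq0$, and $\NNG$ for the class of infinite semiplanar graphs with $\Phi\geq0$ at every vertex.

DeVos and Mohar \cite{DM07} proved a Cohn-Vossen inequality for graphs, which gives $\Phi(G)\leq1$ for $G\in\NNG$. Chen and Chen \cite{CC08,Chen09} showed that $T(G)$ is finite for such graphs. R\'eti asked for the least positive total curvature in this class, see \cite[Conjecture~2.1]{HL16}. Hua and Su found that it is $\frac1{12}$, as a consequence of the following result.

\begin{theorem}[Hua and Su \cite{HS22}]\label{thm:main}
$$\{\Phi(G):\ G\in\NNG\}=\Big\{\frac{i}{12}:\ i=0,1,\dots,12\Big\}.$$
\end{theorem}

The proof in \cite{HS22} first reduces to graphs in the plane by a theorem of \cite{HJL15}. It takes the list of the seventeen vertex patterns of zero curvature and excludes six of them away from $T(G)$. It then encloses $T(G)$ in a Jordan curve and applies the Gauss--Bonnet formula with boundary. The turning of the curve is computed in two cases, one by a walk through squares and octagons and the other by dissecting hexagons and dodecagons. The values $\frac1{12},\dots,\frac{11}{12}$ are realized by eleven separate figures. In \cite{HS17}, the same authors obtained the gap $\frac1{12}$ again by a long case analysis, which also classifies the extremal surfaces.

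In this paper we replace the curve and the Gauss--Bonnet formula by an exchange of two finite sums. Summing \eqref{def:comb} over a finite set $W$ of vertices gives, up to a multiple of $\frac12$, the sum over all faces of the proportion of their vertices that lie in $W$. We choose $W\supset T(G)$ so that each proportion is a multiple of $\frac1{12}$. This needs no list of patterns and no global topology. It does not use the sign of the curvature either, and so it proves the following.

\begin{theorem}\label{thm:div}
Let $G$ be a semiplanar graph on any surface, with curvature of arbitrary sign. If $T(G)$ is finite, then $12\,\Phi(G)\in\Z$.
\end{theorem}

For the existence part of Theorem~\ref{thm:main}, we glue copies of two fixed blocks around one polygon. The only result used without proof in this paper is the Cohn-Vossen inequality, which is also an input of \cite{HS22}.

Several ideas are borrowed. The plan of studying the flat part of the graph, with octagons treated by a pairing of edges, is that of \cite{HS22}. Lemma~\ref{lem:finite} is due to Chen and Chen. The alternation around a polygon in Lemma~\ref{lem:alt} is the classical argument from the enumeration of Archimedean tilings, see \cite[Section~2.1]{GS87}. Our blocks are cut from the Archimedean tiling $(3,3,3,4,4)$. Radial tilings of the plane by twelve wedges of that tiling are folklore, and rows of triangles that bend into rows of squares also appear in \cite[Section~5]{HS22}.

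Section~\ref{s:pre} fixes notation and reduces the problem to finite $T(G)$. Section~\ref{s:proof} proves Theorems~\ref{thm:div} and~\ref{thm:main}, apart from the examples, which are built in Section~\ref{s:examples}.

\section{Preliminaries}\label{s:pre}

A vertex $x$ lies on $\deg(x)$ faces, and a face $\sigma$ has a set $V(\sigma)$ of $\deg(\sigma)$ vertices. Regard each face of degree $k$ as a regular Euclidean $k$-gon with unit sides, whose angles are $\pi-\frac{2\pi}k$. Then \eqref{def:comb} says that
\begin{equation}\label{eq:angle}
2\pi\Phi(x)=2\pi-(\text{the sum of the angles at }x).
\end{equation}

We use the following case of the Cohn-Vossen inequality.

\begin{theorem}[{\cite[Theorem~1.3]{DM07}}]\label{thm:CV}
If $G\in\NNG$, then $\Phi(G)\leq1$.
\end{theorem}

The next lemma is contained in \cite[Theorem~1.4 and Lemma~2.5]{CC08}. We include a direct proof.

\begin{lemma}\label{lem:finite}
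If $G\in\NNG$ and $\Phi(G)<1$, then $T(G)$ is finite.
\end{lemma}

\begin{proof}
Suppose that some face $\sigma$ has degree $k>42$. Let $x\in V(\sigma)$ and put $\delta=\Phi(x)-\frac1k$, so that $\delta>-\frac1{42}$. By \eqref{def:comb}:
\begin{itemize}
\item if $\deg(x)=3$, then $\delta=\frac1a+\frac1b-\frac12$ with integers $a,b\geq3$, and the largest negative number of this form is $\frac13+\frac17-\frac12=-\frac1{42}$;
\item if $\deg(x)\geq4$, then $\delta=0$ when the other faces at $x$ are exactly three triangles, and $\delta\leq-\frac1{12}$ otherwise.
\end{itemize}
Hence $\delta\geq0$. So each of the $k$ vertices of $\sigma$ has curvature at least $\frac1k$, which contradicts $\Phi(G)<1$.

Thus all faces have degree at most $42$, and every $\Phi(x)$ is a multiple of $\frac1{42!}$. It follows that $|T(G)|<42!$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

In the three lemmas below, $G$ is an arbitrary semiplanar graph. A vertex is \emph{flat} if its curvature is zero, and a face is \emph{flat} if all its vertices are flat. A face is \emph{exceptional} if its degree does not divide $12$. An exceptional face has degree at least $5$, and at least $8$ if its degree is even.

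\begin{lemma}\label{lem:three}
A flat vertex $x$ of an exceptional face has degree three and lies on a second exceptional face.
\end{lemma}

\begin{proof}
Since $\Phi(x)=0$, the numbers $12/\deg(\sigma)$ for the faces $\sigma$ at $x$ add up to an integer. One of them is not an integer, so a second one is not an integer either. This gives two exceptional faces at $x$, of degrees $a,b\geq5$.

Their angles leave at most $\frac{4\pi}5<\frac\pi3+\frac\pi2$ for the other faces at $x$. If $\deg(x)\geq4$, these other faces must therefore be exactly two triangles. Then $\frac1a+\frac1b=\frac13$, that is, $(a-3)(b-3)=9$. This forces $a=b=6$, but hexagons are not exceptional.
\end{proof}

\begin{lemma}\label{lem:alt}
Let $\sigma$ be a flat exceptional face of degree $k$, and let $k_j$, $j\in\Z/k\Z$, be the degrees of the faces across its edges, in cyclic order. Then $k_{j+2}=k_j$ for all $j$, and $k$ is even.
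\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three} the vertices of $\sigma$ have degree three, so
$$\frac1k+\frac1{k_j}+\frac1{k_{j+1}}=\frac12\qquad\text{for all }j.$$
Hence $k_{j+2}=k_j$. If $k$ is odd, then all $k_j$ have the same value $a$, and the equation becomes $(k-2)(a-4)=8$. The odd factor $k-2$ must be $1$, but triangles are not exceptional.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $x$ be a vertex of an exceptional face $\sigma$, and suppose that all exceptional faces at $x$ are flat. Then $\deg(\sigma)$ divides $24$, and the faces across the edges of $\sigma$ are alternately exceptional and not exceptional.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three}, the faces at $x$ are $\sigma$, a second exceptional face and one more face. Let their degrees be $a,b,c$ respectively. By Lemma~\ref{lem:alt}, $a$ and $b$ are even, hence at least $8$. So
$$\frac1c=\frac12-\frac1a-\frac1b\geq\frac14.$$
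If $c=4$, then $a=b=8$. If $c=3$, then $(a-6)(b-6)=36$ with both factors even, so $a-6\in\{2,6,18\}$. In either case $a$ divides $24$ and $c$ divides $12$. By Lemma~\ref{lem:alt}, the degrees of the faces across the edges of $\sigma$ alternate between $b$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $W$ consist of $T(G)$ and all vertices of the exceptional faces that are not flat. Each of these faces meets the finite set $T(G)$, so $W$ is finite. Summing \eqref{def:comb} over $W$ gives
\begin{equation}\label{eq:count}
12\,\Phi(G)=\sum_{x\in W}\big(12-6\deg(x)\big)+\sum_{\sigma\in F}\frac{12\,|W\cap V(\sigma)|}{\deg(\sigma)}.
\end{equation}
We show that every term of the last sum is an integer. This is clear if $\sigma$ is not exceptional, or if $V(\sigma)\subset W$.

So let $\sigma$ be exceptional, with a vertex $x\notin W$. By the definition of $W$, all exceptional faces at $x$, including $\sigma$, are flat. By Lemma~\ref{lem:pair}, $\deg(\sigma)$ divides $24$, and the edges that $\sigma$ shares with exceptional faces split $V(\sigma)$ into pairs. Let $yz$ be such an edge, shared with the face $\tau$. The vertex $y$ is flat and has degree three, and its only exceptional faces are $\tau$ and the flat face $\sigma$. Hence $y\in W$ if and only if $\tau$ is not flat. The same holds for $z$, so $W$ contains both or neither of $y$ and $z$. Thus $|W\cap V(\sigma)|$ is even, and the term of $\sigma$ in \eqref{eq:count} is an integer.
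\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G\in\NNG$. Then $0\leq\Phi(G)\leq1$ by Theorem~\ref{thm:CV}. If $\Phi(G)<1$, then $12\,\Phi(G)\in\Z$ by Lemma~\ref{lem:finite} and Theorem~\ref{thm:div}. So $\Phi(G)$ is one of the thirteen values in the statement. All of them are attained by the graphs of Section~\ref{s:examples}.
\end{proof}

\section{Examples}\label{s:examples}

For each $m\in\{0,1,\dots,12\}$ we construct a graph $G_m\in\NNG$ with $\Phi(G_m)=1-\frac m{12}$. We use two \emph{blocks}, each an infinite stack of horizontal rows of unit squares and unit equilateral triangles, see Figure~\ref{fig:blocks}. The top of each row is the bottom of the next.

\begin{itemize}
\item In the \emph{strip}, the rows are alternately a square and a rhombus. Each rhombus consists of two triangles and leans to the left. The lowest row is a square, and its bottom edge is the \emph{base} of the strip.
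\item In the \emph{wedge}, the lowest row is one triangle pointing down, and its left edge is the \emph{base} of the wedge. Then, for $n=1,2,\dots$ in turn, come a row of $n$ squares and a trapezoid of $2n+1$ triangles with bottom length $n$ and top length $n+1$.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw (0,0) rectangle (1,1);
\draw (-0.5,1.866) rectangle (0.5,2.866);
\draw (-1,3.732) rectangle (0,4.732);
\draw (-0.5,1.866)--(0,1)--(0.5,1.866)--(1,1);
\draw (-1,3.732)--(-0.5,2.866)--(0,3.732)--(0.5,2.866);
\draw[line width=2.2pt] (0,0)--(1,0);
\node at (-0.5,5.3) {$\vdots$};
\node[left] at (0,0) {\scriptsize $90^\circ$};
\node[left] at (0,0.95) {\scriptsize $210^\circ$};
\node[left] at (-0.5,1.866) {\scriptsize $150^\circ$};
\node[left] at (-0.5,2.8) {\scriptsize $210^\circ$};
\node[right] at (1,0) {\scriptsize $90^\circ$};
\node[right] at (1,1) {\scriptsize $150^\circ$};
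\node[right] at (0.5,1.92) {\scriptsize $210^\circ$};
\node[right] at (0.5,2.866) {\scriptsize $150^\circ$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (0,0)--(0.5,-0.866)--(1,0);
\draw (0,0) rectangle (1,1);
\draw (-0.5,1.866) rectangle (1.5,2.866);
\draw (0.5,1.866)--(0.5,2.866);
\draw (-1,3.732) rectangle (2,4.732);
\draw (0,3.732)--(0,4.732);
\draw (1,3.732)--(1,4.732);
\draw (-0.5,1.866)--(0,1)--(0.5,1.866)--(1,1)--(1.5,1.866);
\draw (-1,3.732)--(-0.5,2.866)--(0,3.732)--(0.5,2.866)--(1,3.732)--(1.5,2.866)--(2,3.732);
\draw[line width=2.2pt] (0,0)--(0.5,-0.866);
\node at (0.5,5.3) {$\vdots$};
\node[left] at (0,0) {\scriptsize $150^\circ$};
\node[left] at (0,0.95) {\scriptsize $210^\circ$};
\node[left] at (-0.5,1.866) {\scriptsize $150^\circ$};
\node[left] at (-0.5,2.8) {\scriptsize $210^\circ$};
\node[right] at (0.55,-0.866) {\scriptsize $60^\circ$};
\node[right] at (1,0) {\scriptsize $150^\circ$};
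\node[right] at (1,0.95) {\scriptsize $210^\circ$};
\node[right] at (1.5,1.866) {\scriptsize $150^\circ$};
\end{scope}
\end{tikzpicture}
\caption{The strip and the wedge, with their inner angles. The bases are drawn thick.}
\label{fig:blocks}
\end{figure}

The boundary of a block consists of its base and two infinite paths that start at the ends of the base, its \emph{left side} and \emph{right side}. The inner angles along these paths are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & at the base & at the following vertices\\ \hline
strip, left side & $90^\circ$ & $210^\circ,150^\circ,210^\circ,150^\circ,\dots$\\
wedge, left side & $150^\circ$ & $210^\circ,150^\circ,210^\circ,150^\circ,\dots$\\
strip, right side & $90^\circ$ & $150^\circ,210^\circ,150^\circ,210^\circ,\dots$\\
wedge, right side & $60^\circ$ & $150^\circ,210^\circ,150^\circ,210^\circ,\dots$
\end{tabular}
\end{center}

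Put $N=\max\{m,3\}$ and let $P$ be a regular $N$-gon with unit sides. Attach $m$ wedges and $N-m$ strips by their bases to the edges of $P$, in any order. Glue the right side of each block to the left side of the next one, edge by edge, starting from $P$. The blocks form a half-infinite cylinder capped by $P$, so the surface obtained is homeomorphic to the plane. Let $G_m$ be the resulting graph.

We check that $G_m$ is a tessellation. Conditions (i) and (ii) are clear, and so is (iii) for two faces of the same block. The face $P$ meets a block only in its base. Since $N\geq3$, two different blocks share at most one side, and a side has at most one edge in each row. So in the remaining cases of (iii) the intersection lies in a single edge, and by the convexity of the faces it is empty, a vertex or that edge. For the same reason there are no multiple edges. A vertex of $P$ lies on $P$ and on two blocks, so it has degree at least three. By the last column of the table, every other vertex has total angle $360^\circ$. It is therefore flat and has degree at least three.

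It remains to consider the curvature at the vertices of $P$. If $m\geq3$, all blocks are wedges and $N\leq12$, so the total angle at such a vertex is at most $60^\circ+150^\circ+150^\circ=360^\circ$. If $m\leq2$, then $P$ is a triangle, and the total angle is at most $90^\circ+150^\circ+60^\circ=300^\circ$. Hence $G_m\in\NNG$.

Finally, the angles of $P$ add up to $(N-2)\pi$. The two base angles add up to $\pi$ for a strip and to $\pi+\frac\pi6$ for a wedge. By \eqref{eq:angle},
$$2\pi\,\Phi(G_m)=2\pi N-(N-2)\pi-N\pi-\frac{m\pi}6=2\pi\Big(1-\frac m{12}\Big).$$
This completes the proof of Theorem~\ref{thm:main}.

\end{document}
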